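\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nat}{\mathrm{nat}}
\newcommand{\Sn}{\mathfrak{S}_{\widehat{\mathbf n}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ol}{\overline}

\title[Characters of block-diagonal wreath products]{Indecomposable characters of the wreath product of an arbitrary group by the infinite block-diagonal symmetric group}
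\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every topological group $\Gamma$ we classify the indecomposable characters of the block-diagonal inductive limits of the groups $\Gamma^N\rtimes\mathfrak S_N$. Nessonov and Ngo solved this problem for the circle and left it open for general compact abelian groups. The characters form two series. The first consists of finite products built from characters of $\Gamma$. The second is given by infinite canonical products, which extend Kallenberg's formula for processes with exchangeable increments to noncommutative groups. For compact $\Gamma$ all the products are finite.

\medskip
\emph{Keywords:} character, factor representation, wreath product, exchangeability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Wreath products and their inductive limits.}
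Let $\Gamma$ be a topological group and let $G_N=\Gamma^N\rtimes\mathfrak S_N$. Under the standard embeddings $G_N\subset G_{N+1}$, the characters of the inductive limit are known in great generality. Thoma \cite{Th2} found them for trivial $\Gamma$, Boyer \cite{Bo} for finite $\Gamma$, Hirai, Hirai and Hora \cite{HHH} for compact $\Gamma$, and Dudko and Nessonov \cite{DN} for separable $\Gamma$.

Much less is known for block-diagonal embeddings. Trivial $\Gamma$ is covered by \cite{Du,DM1,NN1}; see \cite{DM2} for general AF full groups. Nessonov and Ngo \cite{NN2} recently settled the case of the circle $\T$. In \cite[Section 9]{NN2} they raise the question for compact abelian groups, and show by examples that new characters appear already for finite cyclic groups. Here we give the classification with no assumption on $\Gamma$.

\subsection{Limits with respect to block-diagonal embeddings.}
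Fix integers $n_k>1$, $k\ge1$, and put $N_k=n_1\cdots n_k$. From now on $N$ denotes one of the numbers $N_k$. Let $\D=\bigcup_N N^{-1}\mathbb Z$, and let $\D_+$ be the set of its positive elements.

Equip $X=\prod_k\{1,\dots,n_k\}$ with the uniform product measure $\nu$. The first $k$ coordinates divide $X$ into $N=N_k$ \emph{cylinders of level $N$}. The group $\mathfrak S_N$ permutes them without changing the other coordinates, and $\Gamma^N$ is the group of functions $X\to\Gamma$ that are constant on each of them. We study the groups
\[
\Sn=\bigcup_N\mathfrak S_N,\qquad F=F(\Gamma)=\bigcup_N\Gamma^N,\qquad G=\bigcup_NG_N=F\rtimes\Sn .
\]
Here $sfs^{-1}=f\circ s^{-1}$, and $\Gamma$ is identified with the constant functions. A function on $G$ is continuous if it is continuous on every $G_N$.

A \emph{trace} on a group is a central positive-definite function equal to $1$ at the identity. A \emph{character} is a continuous trace, and it is \emph{indecomposable} if it is an extreme point of the set of characters. Put $\chi_\nat(s)=\nu(\Fix s)$, and let $\sgn_\infty(s)$ be the sign of $s$ in $\mathfrak S_N$ for large $N$. We use the following result.

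\begin{Prop}[{\cite[Theorem 1.2]{NN1}}]\label{prop:sym}
Every indecomposable character of $\Sn$ equals $\chi_\nat^r$ or $\sgn_\infty\chi_\nat^r$ with $r\in\{0,1,\dots,\infty\}$. Here $\chi_\nat^0=1$, and $\chi_\nat^\infty$ is the regular character.
\end{Prop}

\subsection{Main results.}
For a trace $\tau$ on $\Gamma$ put
\[
\phi_\tau(fs)=\int_{\Fix s}\tau(f(x))\,d\nu(x).
\]
This is a trace on $G$, as one sees by representing $G_N$ by monomial matrices over the von Neumann algebra of $\tau$. For a family of functions $\lambda_t$ with $\lambda_{t+t'}=\lambda_t\lambda_{t'}$ put
\[
\Lambda_\lambda(f)=\prod_{h\in f(X)}\lambda_{\nu\{f=h\}}(h).
\]

\subsubsection{Compact groups.}
Let $H$ be an open normal subgroup of $\Gamma$. Let $t\mapsto\alpha_t$ be a homomorphism from $\D$ to the group of continuous $\Gamma$-invariant homomorphisms $H\to\T$. Denote by $Z_\alpha\supset H$ the preimage in $\Gamma$ of the center of $\Gamma/\bigcap_t\ker\alpha_t$. For a homomorphism $\zeta\colon Z_\alpha\to\T$ extending $\alpha_1$, define
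\[
\omega_{H,\alpha,\zeta}(zf)=\zeta(z)\Lambda_\alpha(f),\qquad z\in Z_\alpha,\ f\in F(H),
\]
and let $\omega_{H,\alpha,\zeta}$ vanish on the rest of $G$.

\begin{Th}\label{thm:compact}
Let $\Gamma$ be compact. The indecomposable characters of $G$ are exactly the products $\omega\,\phi_{\tau_1}\cdots\phi_{\tau_l}$, $l\ge0$. Here the $\tau_j$ are normalized irreducible characters of $\Gamma$, and $\omega$ is either a continuous homomorphism $G\to\T$ or one of the functions $\omega_{H,\alpha,\zeta}$.
\end{Th}

For $\Gamma=\T$ we must have $H=\T$ and $\alpha_t=1$, and we recover the main theorem of \cite{NN2}. Corollary \ref{cor:abelian} makes the parameters explicit for all compact abelian groups.

\subsubsection{Arbitrary groups.}
For a normal subgroup $L$ of a group $\Delta$, let $\Tr_\Delta(L)$ be the set of traces on $L$ that are invariant under conjugation by $\Delta$. Its extreme points are called \emph{ergodic}.

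A kernel $A$ on a set is \emph{positive}, written $A\succeq0$, if $A(p,q)=\langle\eta(p),\eta(q)\rangle$ for vectors $\eta(p)$ spanning a Hilbert space. A group that acts on the set and preserves $A$ acts unitarily on this space. If $P$ is the projection onto the fixed vectors, we call
\[
A^\natural(p,q)=\langle P\eta(p),\eta(q)\rangle
\]
the \emph{central part} of $A$. All such actions below are by conjugation.

A \emph{semigroup} is a family $\lambda=(\lambda_t)_{t\in\D_+}$ of traces on $\Gamma$ with $\lambda_{t+t'}=\lambda_t\lambda_{t'}$. It is \emph{continuous} if each $\lambda_t$ is continuous on $\Gamma$; no continuity in $t$ is required. By Lemma \ref{lem:kernel}, its \emph{support} $H=\{\lambda_1\ne0\}$ is a normal subgroup, and there is a unique positive kernel $K$ on $H$ with
\begin{equation}\label{eq:K}
\lambda_t(h^{-1}g)=\lambda_t(g)\ol{\lambda_t(h)}\,e^{tK(g,h)}.
\end{equation}

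\begin{Def}
A \emph{datum} $D$ with support $H$ consists of a semigroup $\lambda$ with support $H$, a $\Gamma$-invariant homomorphism $b$ from $H$ to a real Hilbert space, and a family $(\tau_j)_{j\in J}$ in $\Tr_\Gamma(H)\setminus\{1\}$, with repetitions allowed, such that
\begin{equation}\label{eq:datum}
K(g,h)=\langle b(g),b(h)\rangle+\sum_{j\in J}\big(\tau_j(h^{-1}g)-\tau_j(g)-\ol{\tau_j(h)}+1\big)+R(g,h)
\end{equation}
with $R\succeq0$. The datum is \emph{integral} if all $\tau_j$ are ergodic and $R^\natural=0$ for the action of $\Gamma$. With $E(w)=we^{1-w}$, put
\begin{equation}\label{eq:Phi}
\Phi_D(f)=\Lambda_\lambda(f)\exp\Big(\frac12\Big\|\int_X b(f(x))\,d\nu\Big\|^2\Big)\prod_{j\in J}E\big(\phi_{\tau_j}(f)\big),\qquad f\in F(H).
\end{equation}
\end{Def}

A semigroup belongs to at most one integral datum (Lemma \ref{lem:unique}). If it belongs to one, we call it \emph{integral} and write $\Phi_\lambda=\Phi_D$. In that case let $Z_\lambda$ be the set of $z\in\Gamma$ with the following two properties, where $[z,\gamma]=z^{-1}\gamma z\gamma^{-1}$:
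\begin{itemize}
\item[(Z1)] $\lambda_t([z,\gamma])\to1$ as $t\to0$, uniformly in $\gamma\in\Gamma$;
\item[(Z2)] every $\tau_j$ extends to a trace on $\Gamma$ that is not identically zero on $zH$.
\end{itemize}

\begin{Th}\label{thm:main}
Let $\Gamma$ be any topological group. If $\lambda$ is an integral semigroup with support $H$, then $Z_\lambda$ is a subgroup containing $H$, and $Z_\lambda/H$ is central in $\Gamma/H$. Moreover, some integral semigroup $\tilde\lambda$ with support $Z_\lambda$ agrees with $\lambda$ on $H$.

Choose any such $\tilde\lambda$ for each $\lambda$. Then the following is a complete list, without repetitions, of the indecomposable characters of $G$.
\begin{itemize}
\item[(I)] The products $\omega\,\phi_{\tau_1}\cdots\phi_{\tau_l}$, where $\omega\colon G\to\T$ is a continuous homomorphism and $\{\tau_1,\dots,\tau_l\}$, $l\ge0$, is a multiset of indecomposable characters of $\Gamma$.
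\item[(II)] The functions
\[
\chi_{\lambda,\theta}(g)=\begin{cases}\theta(zH)\,\Phi_{\tilde\lambda}(g),&g\in zF(H),\ z\in Z_\lambda,\\0,&g\notin Z_\lambda F(H),\end{cases}
\]
where $\lambda$ is a continuous integral semigroup, $H$ is its support, and $\theta\colon Z_\lambda/H\to\T$ is a homomorphism.
\end{itemize}
\end{Th}

The next two examples show that all three terms in \eqref{eq:datum} are needed.

\begin{Exa}
For $\Gamma=\mathbb R$ and $\sum_j\beta_j^2<\infty$, the semigroup
\[
\lambda_t(u)=\exp t\Big(iau-\tfrac12\sigma^2u^2+\sum_j(e^{i\beta_ju}-1-i\beta_ju)\Big)
\]
is integral. With $\bar f=\int f\,d\nu$ we get
\[
\Phi_\lambda(f)=\exp\Big(ia\bar f-\tfrac12\sigma^2\int(f-\bar f)^2d\nu\Big)\prod_j\int e^{i\beta_j(f-\bar f)}d\nu .
\]
This is the characteristic functional of Kallenberg's extreme processes with exchangeable increments \cite{Ka}: a drift, a Brownian bridge, and compensated jumps.
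\end{Exa}

\begin{Exa}
Let $\Gamma$ be the group of finitary permutations of $\mathbb N$, and let $\lambda_t(g)=e^{-t\#\supp g}$. Then $K(g,h)$ is the Hilbert--Schmidt inner product of the operators $g-1$ and $h-1$ on $\ell^2(\mathbb N)$. No nonzero Hilbert--Schmidt operator commutes with $\Gamma$. Hence $\lambda$ is integral with $R=K$.
\end{Exa}

\subsection{Methods.}
Like \cite{NN2}, we use the ergodic method of Vershik and Kerov \cite{VK}, but only on the subgroup $F$. The pairing in Step 2 of Section \ref{sect:limits} is a noncommutative form of an estimate in \cite[Section 3]{NN2}. The limits are computed by coupling samples drawn with and without replacement, an idea of H\'ajek \cite{Ha}. The functions $\Lambda_\lambda$ are familiar from factorizable representations of current groups \cite{Ar}. To pass from $F$ to $G$ we use the projections onto vectors fixed by local subgroups, following \cite{Du,DM1,DM2}. Indecomposability is decided by an explicit formula for the projection onto the conjugation-invariant vectors.

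\subsection{Contents.}
Section \ref{sect:prelim} collects general facts about traces, and Section \ref{sect:semigroups} studies the functions $\Phi_D$. The limit theorem is proved in Section \ref{sect:limits} and the ergodicity criterion in Section \ref{sect:indec}. Theorems \ref{thm:main} and \ref{thm:compact} are proved in Sections \ref{sect:class} and \ref{sect:compact}, respectively.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation.}
For a clopen set $U\subset X$, let $\gamma_U\in F$ equal $\gamma$ on $U$ and $e$ elsewhere. For a normal subgroup $H\subset\Gamma$, let $Z_H$ be the preimage of the center of $\Gamma/H$. Then $Z_HF(H)/F(H)\simeq Z_H/H$ is central in $G/F(H)$.

Let $\varphi$ be a trace with GNS representation $\pi$ and cyclic vector $\xi$. The kernel $\kappa_\varphi(p,q)=\varphi(q^{-1}p)-\varphi(p)\ol{\varphi(q)}$ is positive, so
\begin{equation}\label{eq:CS}
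|\kappa_\varphi(p,q)|^2\le(1-|\varphi(p)|^2)(1-|\varphi(q)|^2).
\end{equation}
We also have
\begin{equation}\label{eq:norm}
\|\pi(p)\xi-w\xi\|^2=2-2\re\big(\bar w\varphi(p)\big),\qquad w\in\T.
\end{equation}
Hence $\sqrt{1-\re\varphi}$ and $\sqrt{1-|\varphi|}$ are subadditive. In particular, a trace $\chi$ on $G$ is continuous if and only if $\gamma\mapsto\chi(\gamma_U)$ is continuous at $e$ for every cylinder $U$.

If $\chi=a\chi_1+(1-a)\chi_2$ with $0<a<1$, then $a(1-\re\chi_1)\le1-\re\chi$. Thus the indecomposable characters of a topological group are its extreme traces that are continuous. We therefore work with abstract groups and check continuity at the end.

\subsection{Ergodic traces.}
By the mean ergodic theorem of Alaoglu and Birkhoff, $P\eta$ lies in the closed convex hull of the orbit of $\eta$. Apply this to a direct sum. It follows that one finitely supported probability measure $m$ on the group makes
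\begin{equation}\label{eq:average}
\sum_a m(a)A(apa^{-1},q)\quad\text{arbitrarily close to}\quad A^\natural(p,q)
\end{equation}
for finitely many given triples $(A,p,q)$ at once.

The kernel $A^\natural$ is invariant in each variable separately, and $A\succeq A^\natural\succeq0$. Taking central parts commutes with convergent sums of positive kernels and with restriction to invariant subsets.

The following facts are standard and essentially go back to Thoma \cite{Th1}; see also \cite{BH}.

\begin{Lm}\label{lem:thoma}
Let $L\subset L'$ be normal subgroups of $\Delta$, and let $\varphi\in\Tr_\Delta(L)$.
\begin{itemize}
\item[(a)] $\varphi$ is ergodic if and only if $\kappa_\varphi^\natural=0$. In particular, ergodicity passes to smaller normal subgroups of $\Delta$.
\item[(b)] An ergodic $\varphi$ has an ergodic extension to $L'$. If all nontrivial conjugacy classes of $\Delta/L$ are infinite, its extension by zero is an extreme trace on $\Delta$.
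\item[(c)] Let $L'/L$ be central in $\Delta/L$, and let $\chi$ be an ergodic extension of $\varphi$ to $L'$. Then the cosets of $L$ on which $\chi\not\equiv0$ form a group. Every extension $\chi'\in\Tr_\Delta(L')$ of $\varphi$ satisfies $|\chi'|\le|\chi|$. The ergodic extensions are exactly the $\theta\chi$, where $\theta\colon L'/L\to\T$ is a homomorphism.
\item[(d)] If $\varphi_n$ are distinct ergodic traces, $\sum|c_n|<\infty$ and $\sum c_n\varphi_n=0$, then all $c_n=0$.
\end{itemize}
\end{Lm}

\begin{proof}
(a) The group $\Delta$ acts on $\mathcal M=\pi(L)''$, and the fixed algebra $\mathcal M^\Delta$ lies in the center. The fixed vectors form the closure of $\mathcal M^\Delta\xi$. The invariant traces dominated by a multiple of $\varphi$ are given by densities in $\mathcal M^\Delta$. So both conditions mean that $\mathcal M^\Delta=\mathbb C$.

For ergodic $\varphi$, it follows from \eqref{eq:average} that
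\begin{equation}\label{eq:mult}
\varphi(u)\varphi(v)\ \text{is a limit of averages}\ \sum_a m(a)\varphi(aua^{-1}v),
\end{equation}
and that the same measures $m$ serve finitely many ergodic traces.

(b) The invariant extensions form a closed face, which contains the extension by zero. Take an extreme point of this face. The GNS space of the extension by zero to $\Delta$ is an orthogonal sum over $\Delta/L$. The components of a fixed vector have equal norms along each conjugacy class. Hence only the identity component can be nonzero, and (a) applies.

(c) Each coset is invariant under conjugation. By (a), the central part of the kernel $\varphi(v^{-1}u)$ on it is $\chi(u)\ol{\chi(v)}$. This dominates $\chi'(u)\ol{\chi'(v)}$, with equality if $\chi'$ is ergodic. In that case $\chi'=\theta\chi$ with a constant $\theta\in\T$ on each coset.

If $\chi(u)\chi(v)\ne0$, then \eqref{eq:mult} shows that $\chi\not\equiv0$ on $uvL$ and that $\theta(uv)=\theta(u)\theta(v)$. Thus these cosets form a group and $\theta$ is a homomorphism on it, which extends to $L'/L$. Conversely, multiplication by $\theta$ is an affine automorphism of $\Tr_\Delta(L')$.

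(d) By \eqref{eq:mult}, the coefficients $c_n\varphi_n(u)$ also give a linear relation. By iteration, the measure $\sum c_n\delta_{\varphi_n}$ annihilates all polynomials in the evaluation maps. It vanishes by the Stone--Weierstrass theorem.
\end{proof}

\begin{Lm}\label{lem:icc}
\textup{(a)} If $f\in F$ and $1\ne s\in\Sn$, there are infinitely many elements $asa^{-1}$ with $a\in\Sn$ commuting with $f$.

\textup{(b)} All nontrivial conjugacy classes of $G/Z_HF(H)$ are infinite.
\end{Lm}

\begin{proof}
(a) Choose a cylinder $U$ on which $f$ is constant and such that $sU\cap U=\varnothing$. If $a$ is supported in $U$, it commutes with $f$, and $asa^{-1}=sa^{-1}$ on $U$.

(b) We may assume that $H$ is trivial. By (a), it suffices to consider $f\in F$ that is not a central constant. Conjugating by some $\gamma_U$, we may assume that $f$ is not constant. Then $f$ has infinitely many $\Sn$-conjugates. They share one finite range, so each coset of the center of $\Gamma$ contains only finitely many of them.
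\end{proof}

\section{Semigroups of traces and the functions $\Phi_D$}\label{sect:semigroups}

\subsection{Positive-definiteness.}

\begin{Lm}\label{lem:kernel}
The support $H$ of a semigroup is a normal subgroup, and \eqref{eq:K} holds for a unique kernel $K$. This kernel is positive and $\Gamma$-invariant.
\end{Lm}

\begin{proof}
Put $\rho=\lambda_{1/N}$. Since $|\lambda_t|=|\lambda_1|^t$, we have $g\in H$ exactly when $1-|\rho(g)|=O(1/N)$. So $H$ is a normal subgroup by subadditivity. Write
\begin{equation}\label{eq:KN}
\rho(h^{-1}g)=\rho(g)\ol{\rho(h)}\Big(1+\frac{K_N(g,h)}N\Big),\qquad K_N(g,h)=\frac{N\kappa_\rho(g,h)}{\rho(g)\ol{\rho(h)}}.
\end{equation}
The kernels $K_N$ are positive and invariant, and they are pointwise bounded on $H$ by \eqref{eq:CS}. Raise \eqref{eq:KN} to the power $tN$ and take a cluster point $K$. Letting $t\to0$ gives uniqueness.
\end{proof}

For any datum, \eqref{eq:K} and \eqref{eq:datum} imply
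\begin{gather}
\Lambda_\lambda(f'^{-1}f)=\Lambda_\lambda(f)\ol{\Lambda_\lambda(f')}\exp\int K(f(x),f'(x))\,d\nu,\label{eq:Lambda}\\
|\lambda_t(h)|^2=e^{-tK(h,h)},\qquad \|b(h)\|^2+\sum_j2\big(1-\re\tau_j(h)\big)\le K(h,h).\label{eq:bound}
\end{gather}
For $|w|\le1$ we have $|E(w)-1|\le C|w-1|^2$ and $|w-1|^2\le2(1-\re w)$. Hence the product in \eqref{eq:Phi} converges absolutely, and $\Phi_D(f)=0$ only if some $\phi_{\tau_j}(f)=0$.

\begin{Lm}\label{lem:pd}
For every datum $D$ with support $H$ we have $\Phi_D\in\Tr_G(F(H))$.
\end{Lm}

\begin{proof}
Invariance is clear. For finite $J_0\subset J$, consider the functions
\begin{equation}\label{eq:reduced}
\lambda'_t=\lambda_t\exp t\Big(\tfrac12\|b\|^2+\sum_{j\in J_0}(1-\tau_j)\Big)
\end{equation}
on $H$. They satisfy \eqref{eq:K} with the kernel obtained from \eqref{eq:datum} by deleting the first term and the terms with $j\in J_0$. This kernel is positive, so each $\lambda'_t$ is positive-definite by Schur's product theorem. The expression \eqref{eq:Phi}, with the product restricted to $J_0$, equals
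\[
\Lambda_{\lambda'}(f)\exp\Big(-\frac12\int\Big\|b(f(x))-\int b\circ f\,d\nu\Big\|^2d\nu(x)\Big)\prod_{j\in J_0}\phi_{\tau_j}(f).
\]
The middle factor is a Gaussian function of a homomorphism into a Hilbert space. Thus all factors are positive-definite. Let $J_0$ increase to $J$.
\end{proof}

\subsection{Recovering the parameters.}

\begin{Lm}\label{lem:recover}
Let a trace $\chi$ on $G$ equal $\Phi_D$ on $F(H)$, and let $\chi(\gamma_U)=0$ for all cylinders $U$ and all $\gamma\notin H$. If $U_N$ is a cylinder of level $N$, then $\lambda_t(\gamma)=\lim_N\chi(\gamma_{U_N})^{tN}$. Moreover, $\chi$ is continuous if and only if $\lambda$ is.
\end{Lm}

\begin{proof}
For $h\in H$ and $\nu(U)=t$ we have $\chi(h_U)=\lambda_t(h)q_t(h)$, where
\[
q_t(h)=e^{t^2\|b(h)\|^2/2}\prod_jE\big(1+t(\tau_j(h)-1)\big).
\]
By \eqref{eq:bound}, $|q_t(h)-1|\le e^{Ct^2K(h,h)}-1$ with an absolute constant $C$. This gives the limit formula.

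Since $|E(1+y)|^2\le e^{|y|^2}$, we also have $|\chi(h_U)|^2\le e^{-t(1-t)K(h,h)}$. So continuity of either $\chi$ or $\lambda$ implies that $H$ is open and that $K(h,h)\to0$ as $h\to e$. Then $q_t(h)\to1$, and continuity of the other follows.
\end{proof}

\begin{Lm}\label{lem:unique}
In an integral datum, $\lambda$ determines the multiset $\{\tau_j\}$ and determines $b$ up to isometry.
\end{Lm}

\begin{proof}
By Lemma \ref{lem:thoma}(a), $K^\natural(g,h)=\langle b(g),b(h)\rangle+\sum_j(\tau_j(g)-1)(\ol{\tau_j(h)}-1)$. Hence
\[
K^\natural(g,h)+K^\natural(g,h^{-1})=\sum_j2\big(1-\re\tau_j(h)\big)\big(1-\tau_j(g)\big).
\]
For fixed $h$, Lemma \ref{lem:thoma}(d) recovers the multiplicity of every $\tau$ with $\tau(h)\ne1$. The first formula then gives $\langle b(g),b(h)\rangle$.
\end{proof}

A datum can be \emph{restricted} to a smaller normal subgroup of $\Gamma$. One restricts all its ingredients, extends $\lambda_t$ by zero, and discards the $\tau_j$ that become trivial. This restricts $\Phi_D$ and preserves integrality.

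\section{Limits of symmetrized traces of $\Gamma^N$}\label{sect:limits}

\begin{Prop}\label{prop:limit}
Let $\varphi\in\Tr_G(F)$ be ergodic. There exist a normal subgroup $H\subset\Gamma$, a subgroup $W$ with $H\subset W\subset Z_H$, a datum $D$ with support $W$, and a homomorphism $\Theta\colon W/H\to\T$ such that
\[
\varphi(f)=\Theta(zH)\Phi_D(f)\quad\text{for }f\in zF(H),\ z\in W,
\]
and $\varphi=0$ outside $WF(H)$.
\end{Prop}

\begin{proof}
For a tuple $\boldsymbol\rho=(\rho_1,\dots,\rho_N)$ of traces on $\Gamma$, put $\rho=\frac1N\sum_i\rho_i$ and
\[
\varphi_{\boldsymbol\rho}(f)=\frac1{N!}\sum_{\sigma\in\mathfrak S_N}\prod_{i=1}^N\rho_i(f_{\sigma(i)}),\qquad f=(f_1,\dots,f_N)\in\Gamma^N.
\]
Extend $\varphi_{\boldsymbol\rho}$ by zero to $F$.

\medskip\noindent
\textbf{Step 1.} \emph{There is an ultrafilter on the set of tuples along which $N\to\infty$ and $\varphi_{\boldsymbol\rho}\to\varphi$ pointwise.}

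\smallskip
By \eqref{eq:mult}, the extreme traces of $\Gamma^N$ are tensor products of extreme traces of $\Gamma$. So $\varphi|_{\Gamma^N}$ lies in the closed convex hull of the $\varphi_{\boldsymbol\rho}$ of length $N$. Let $\mathcal E_k$ be the pointwise closure of $\{\varphi_{\boldsymbol\rho}:N\ge N_k\}$. Then $\varphi$ lies in the closed convex hull of this compact set, so it is the barycenter of a Radon probability measure on $\mathcal E_k$.

A cluster point of these measures is carried by $\bigcap_k\mathcal E_k\subset\Tr_G(F)$ and has barycenter $\varphi$. An extreme point is represented only by its Dirac measure \cite[Section 1]{Ph}. Hence $\varphi\in\bigcap_k\mathcal E_k$, which is the claim.

Below, limits are taken along this ultrafilter, and $O(1)$ means that the absolute value has a finite limit.

\medskip\noindent
\textbf{Step 2.} \emph{The set $H=\{g:N(1-|\rho(g)|)=O(1)\}$ is a normal subgroup, and $\varphi=0$ outside $Z_HF(H)$.}

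\smallskip
The first claim follows from subadditivity. Let $f\notin Z_HF(H)$. Conjugating by some $\gamma_U$ if necessary, we may assume that $f$ takes values $p,q$ on two cylinders of some level $M$, with $g=p^{-1}q\notin H$. At level $N$, match the $N/M$ positions in the first cylinder with those in the second. A random permutation then selects $N/M$ disjoint pairs of indices $(i,i')$.

Average first over the interchanges within the pairs. Each pair contributes a factor of modulus
\[
\tfrac12|\rho_i(p)\rho_{i'}(q)+\rho_i(q)\rho_{i'}(p)|\le\sqrt{1-d_{ii'}/2}\le e^{-d_{ii'}/4},
\]
where $d_{ii'}=1-\re\big(\rho_i(g)\ol{\rho_{i'}(g)}\big)\in[0,2]$. Indeed, the middle term is $\frac12\|\pi(p,q)\xi+\pi(q,p)\xi\|$ in the GNS space of $\rho_i\otimes\rho_{i'}$. Thus $|\varphi_{\boldsymbol\rho}(f)|\le\E e^{-Y/4}$, where $Y$ is the sum of $d_{ii'}$ over the selected pairs.

Since $\sum_i|\rho_i(g)|^2\ge N|\rho(g)|^2$, the mean of $d_{ii'}$ over $i\ne i'$ is at least $1-|\rho(g)|^2$. Hence $\E Y\to\infty$. Dropping the disjointness condition on two pairs gives
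\[
\E Y^2\le2\,\E Y+\frac{N(N-1)}{(N-2)(N-3)}(\E Y)^2 .
\]
By Chebyshev's inequality $Y\to\infty$ in probability, so $\varphi(f)=0$.

\medskip\noindent
\textbf{Step 3.} \emph{The set $W=\{z\in Z_H:\sum_i(1-|\rho_i(z)|)=O(1)\}$ is a subgroup containing $H$, and $\varphi=0$ outside $WF(H)$.}

\smallskip
The first claim follows from subadditivity and the inequality $\sum_i|\rho_i|\ge N|\rho|$. Subadditivity also gives
\[
1-|\rho_i(zh)|\ge\tfrac12(1-|\rho_i(z)|)-(1-|\rho_i(h)|).
\]
A function $f\in zF(H)$ has finitely many values. So each product in $\varphi_{\boldsymbol\rho}(f)$ has modulus at most $\exp\big(O(1)-\frac12\sum_i(1-|\rho_i(z)|)\big)$. This tends to zero for $z\in Z_H\setminus W$.

\medskip\noindent
\textbf{Step 4.} \emph{After splitting off a factor $\Theta$, we may assume that $N(1-|\rho(z)|)=O(1)$ for all $z\in W$.}

\smallskip
Let $\mathcal T$ be the algebraic ultraproduct of the groups $\T^N$. Let $\mathcal T_0$ be the subgroup of elements at Euclidean distance $O(1)$ from the diagonal $\{(w,\dots,w):w\in\T\}$. It is divisible, since one can divide the principal arguments relative to $w$. Hence $\mathcal T=\mathcal T_0\times\mathcal T_1$ for some subgroup $\mathcal T_1$.

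For $z\in W$ write $\rho_i(z)=a_i(z)|\rho_i(z)|$ with $a_i(z)\in\T$. This defines $a(z)\in\mathcal T$. By \eqref{eq:norm}, in the GNS spaces of the $\rho_i$ we have
\begin{equation}\label{eq:phase}
\sum_i\|\pi_i(z)\xi_i-a_i(z)\xi_i\|^2=O(1).
\end{equation}
Therefore $a(zz')$ is at distance $O(1)$ from $a(z)a(z')$. For $z\in H$, the estimate \eqref{eq:phase} also holds with the phase of $\rho(z)$ in place of $a_i(z)$, so $a(z)\in\mathcal T_0$. Thus the $\mathcal T_1$-component of $a$ is a homomorphism on $W/H$. Choose representatives $\theta_i(z)$ for it that depend only on $zH$ and equal $1$ on $H$.

Put $\rho'_i=\ol{\theta_i}\rho_i$ on $W$, and put $\Theta=\lim\prod_i\theta_i$. Then $\varphi(f)=\Theta(zH)\lim\varphi_{\boldsymbol\rho'}(f)$ for $f\in zF(H)$. Since $a(z)\ol{\theta(z)}\in\mathcal T_0$, the estimate \eqref{eq:phase} gives $w\in\T$, depending on the tuple, with
\[
2N\big(1-\re\bar w\rho'(z)\big)=\sum_i\|\ol{\theta_i(z)}\pi_i(z)\xi_i-w\xi_i\|^2=O(1).
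\]

We now drop the primes. The new $\rho_i$ are $\Gamma$-invariant functions on $W$ with $|\rho_i|\le1=\rho_i(e)$. On any given finite subset of $W$, all the kernels $\kappa_{\rho_i}$ are positive for almost all tuples. This is all that the remaining steps use. It remains to show that $\lim\varphi_{\boldsymbol\rho}=\Phi_D$ on $F(W)$ for some datum $D$.

\medskip\noindent
\textbf{Step 5.} \emph{On $W$ put $\lambda_t=\lim\rho^{tN}$ and $y_i=\rho_i/\rho-1$. Then for $f\in F(W)$,}
\begin{equation}\label{eq:indep}
\lim\varphi_{\boldsymbol\rho}(f)=\Lambda_\lambda(f)\lim\prod_i(1+w_i),\qquad w_i=\int y_i(f(x))\,d\nu .
\end{equation}

By Step 4, for every $h\in W$,
\begin{equation}\label{eq:y}
\sum_iy_i(h)=0,\qquad\sum_i|y_i(h)|^2=O(1),\qquad\max_i|1+y_i(h)|\le1+O(1/N).
\end{equation}
Let $f=(h_1,\dots,h_M)\in W^M$. Then
\[
\varphi_{\boldsymbol\rho}(f)=\prod_{a=1}^M\rho(h_a)^{N/M}\cdot\E\prod_i\big(1+y_i(h_{c(i)})\big),
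\]
where $c$ is a uniform random coloring of $\{1,\dots,N\}$ that uses each of $M$ colors $N/M$ times. For a coloring $c'$ with independent uniform colors, the expectation would be $\prod_i(1+w_i)$.

Couple $c$ and $c'$ as follows. Sample the color counts of $c'$, choose two colorings with the required counts that differ in as few places as possible, and apply a common uniform permutation. For $a\ne a'$, the set $I=\{i:c(i)=a,\ c'(i)=a'\}$ is uniform given its size, and $\E|I|=O(\sqrt N)$. Since $\sum_iy_i(h)=0$, both $\E|\sum_{i\in I}y_i(h)|^2$ and $\E\sum_{i\in I}|y_i(h)|^2$ are at most
\[
\frac{\E|I|}N\sum_i|y_i(h)|^2\to0.
\]
So $\prod_{i\in I}(1+y_i(h))\to1$ in probability. The factors with $c(i)=c'(i)$ are common to both products, and all partial products are bounded by \eqref{eq:y}. This proves \eqref{eq:indep}.

\medskip\noindent
\textbf{Step 6.} \emph{The right-hand side of \eqref{eq:indep} equals $\Phi_D(f)$ for a datum $D$.}

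\smallskip
Define $K_N$ by \eqref{eq:KN}, and put $r_i(g,h)=\kappa_{\rho_i}(g,h)/(\rho(g)\ol{\rho(h)})$. Direct substitution gives
\begin{gather}
\big(1+y_i(h^{-1}g)\big)\big(1+K_N(g,h)/N\big)=(1+y_i(g))(1+\ol{y_i(h)})+r_i(g,h),\label{eq:one}\\
K_N(g,h)=\sum_iy_i(g)\ol{y_i(h)}+\sum_ir_i(g,h).\label{eq:sum}
\end{gather}
Positivity of the $r_i$ and the bound $K_N(h,h)=O(1)$ imply that $\sum_i|r_i(g,h)|=O(1)$. The kernel $K=\lim K_N$ is positive and satisfies \eqref{eq:K}. Hence $\lambda$, extended by zero, is a semigroup with support $W$ and kernel $K$.

Let $\mathcal K$ be the Hilbert ultraproduct of the spaces $\mathbb C^N$, and let $J$ be the ultraproduct of the sets $\{1,\dots,N\}$. The standard basis vectors give an embedding $\ell^2(J)\subset\mathcal K$. Write $v_j$, $j\in J$, for the corresponding coordinates of $v\in\mathcal K$. Let $Q$ be the projection onto $\ell^2(J)^\perp$; it commutes with complex conjugation.

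A family $v$ bounded in $\ell^2$ has boundedly many coordinates of modulus greater than $\varepsilon$. They correspond to a finite subset of $J$. Removing this subset and letting $\varepsilon\to0$, we obtain two facts:
\begin{itemize}
\item[(i)] if $\sum_i|v_i|=O(1)$, then $Qv=0$;
\item[(ii)] $\lim\prod_i(1+v_i)e^{-v_i+v_i^2/2}=\prod_{j\in J}(1+v_j)e^{-v_j+v_j^2/2}$.
\end{itemize}
For (ii), note that the logarithm of each remaining factor is $O(|v_i|^3)$.

Put $b(h)=-\sqrt{-1}\,Qy(h)$ and $\tau_j=1+y_j$. Both are $\Gamma$-invariant. By \eqref{eq:y}, the numbers $\re y_i(h)$ have sum zero and are bounded above by $O(1/N)$. So $\sum_i|\re y_i(h)|=O(1)$, and $b(h)$ is real by (i). By \eqref{eq:one}, the vector $y(h^{-1}g)-y(g)-\ol{y(h)}$ is bounded in $\ell^1$. Hence $b(h^{-1}g)=b(g)-b(h)$.

Identity \eqref{eq:one} also shows that $r_i\to\kappa_{\tau_j}$ along the indices that represent $j$. Thus $\kappa_{\tau_j}\succeq0$ and $\tau_j\in\Tr_\Gamma(W)$. Now \eqref{eq:sum} becomes \eqref{eq:datum}, with $R=\lim\sum_ir_i-\sum_j\kappa_{\tau_j}\succeq0$. Discarding the trivial $\tau_j$, we obtain a datum $D$.

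Finally, $\sum_iw_i=0$, $\ 1+w_j=\phi_{\tau_j}(f)$, and
\[
\lim\sum_iw_i^2=\langle w,\bar w\rangle=\sum_jw_j^2-\Big\|\int b\circ f\,d\nu\Big\|^2 .
\]
By (ii), the right-hand side of \eqref{eq:indep} equals $\Phi_D(f)$.
\end{proof}

\section{Indecomposability}\label{sect:indec}

\subsection{A mixing lemma.}
For a kernel $A$, write $A[f,f']=\iint A(f(x),f'(x'))\,d\nu(x)\,d\nu(x')$.

\begin{Lm}\label{lem:mix}
There is a net $(a_\iota)$ in $G$ with the following properties, where $g_\iota=a_\iota ga_\iota^{-1}$.
\begin{itemize}
\item[(a)] For every invariant positive kernel $A$ on a normal subgroup $W\subset\Gamma$ and all $f,f'\in F(W)$, we have $\int A(f_\iota(x),f'(x))\,d\nu\to A^\natural[f,f']$.
\item[(b)] For every extreme trace $\tau$ on $\Gamma$ and all $g,g'\in G$, we have $\phi_\tau(g'^{-1}g_\iota)\to\phi_\tau(g)\ol{\phi_\tau(g')}$.
\end{itemize}
\end{Lm}

\begin{proof}
It suffices to satisfy finitely many of these conditions up to a given error. Choose a measure $m$ on $\Gamma$ as in \eqref{eq:average} for the kernels and function values involved. Include the kernels $\tau(q^{-1}p)$, whose central parts are $\tau(p)\ol{\tau(q)}$. Take a random $a=u\sigma\in G_N$, where $\sigma$ is uniform and the coordinates of $u$ have law $m$, all independently.

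In (a), the integral is the mean over the $N$ cylinders $x$ of
\[
A\big(u(x)f(\sigma^{-1}x)u(x)^{-1},f'(x)\big).
\]
These variables are bounded and have covariances $O(1/N)$. So their mean converges in probability to
\[
\sum_\gamma m(\gamma)\iint A(\gamma f(x)\gamma^{-1},f'(x'))\,d\nu\,d\nu,
\]
which is close to $A^\natural[f,f']$.

In (b), let $g=fs$ and $g'=f's'$. Only the cylinders $x$ with $\sigma s\sigma^{-1}x=s'x$ contribute. The expected number of those with $s'x\ne x$ is at most $2$. The others satisfy $s'x=x$ and $\sigma^{-1}x\subset\Fix s$, and each contributes
\[
N^{-1}\tau\big(f'(x)^{-1}u(x)f(\sigma^{-1}x)u(x)^{-1}\big).
\]
The same law of large numbers applies, now with integration over $\Fix s\times\Fix s'$.
\end{proof}

\begin{Co}\label{cor:product}
If $\chi$ and $\tau$ are extreme traces on $G$ and $\Gamma$, respectively, then $\chi\phi_\tau$ is extreme.
\end{Co}

\begin{proof}
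Let $\mathcal H$ and $\mathcal H'$ be the GNS spaces of $\chi$ and $\phi_\tau$, with cyclic vectors $\xi$ and $\xi'$. By Lemma \ref{lem:mix}(b), conjugation by $a_\iota$ tends weakly to zero on $\xi'^\perp$, hence also on $\mathcal H\otimes\xi'^\perp$. So the fixed vectors of $\mathcal H\otimes\mathcal H'$ are the multiples of $\xi\otimes\xi'$. This space contains the GNS space of $\chi\phi_\tau$, and Lemma \ref{lem:thoma}(a) applies.
\end{proof}

\subsection{Ergodicity of $\Phi_D$.}

\begin{Prop}\label{prop:erg}
Let $D$ be a datum with support $W$.
\begin{itemize}
\item[(a)] If $D$ is integral, then $\Phi_D$ is ergodic.
\item[(b)] Let $H$ be normal in $\Gamma$, with $H\subset W\subset Z_H$. Suppose that $\Phi_D$ is ergodic on $WF(H)$ and is not identically zero on any coset $zF(H)$, $z\in W$. Then $D$ is integral.
\end{itemize}
\end{Prop}

\begin{proof}
Fix $f,f'\in F(W)$. Put $w_j=\phi_{\tau_j}(f)$ and $\beta=\int b\circ f\,d\nu$, and define $w'_j,\beta'$ in the same way. Put $k_j=\kappa_{\tau_j}^\natural[f,f']$. By Lemma \ref{lem:mix}(a), we have $\phi_{\tau_j}(f'^{-1}f_\iota)\to w_j\ol{w'_j}+k_j$ and
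\[
\int K(f_\iota,f')\,d\nu\to\langle\beta,\beta'\rangle+\sum_j\big((w_j-1)(\ol{w'_j}-1)+k_j\big)+R^\natural[f,f'].
\]
By \eqref{eq:norm},
\[
|1-\phi_{\tau_j}(f'^{-1}f_\iota)|^2\le4(1-\re w_j)+4(1-\re w'_j).
\]
This bound is summable and does not depend on $\iota$, so we may pass to the limit in \eqref{eq:Phi}. Using \eqref{eq:Lambda}, we find that $\Phi_D(f'^{-1}f_\iota)$ tends to
\begin{equation}\label{eq:projection}
\Lambda_\lambda(f)\ol{\Lambda_\lambda(f')}\,e^{(\|\beta\|^2+\|\beta'\|^2)/2}\,e^{R^\natural[f,f']}\prod_j\big(w_j\ol{w'_j}+k_j\big)e^{2-w_j-\ol{w'_j}}.
\end{equation}
This expression does not change when $f'$ is conjugated in $G$. Hence, in the GNS space of $\Phi_D$, the vectors $\pi(f_\iota)\xi$ converge weakly to a fixed vector, which must be $P\pi(f)\xi$. Thus \eqref{eq:projection} equals $\langle P\pi(f)\xi,\pi(f')\xi\rangle$.

(a) If $D$ is integral, then \eqref{eq:projection} equals $\Phi_D(f)\ol{\Phi_D(f')}$. Apply Lemma \ref{lem:thoma}(a).

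(b) Let $z\in W$, and take $f\in zF(H)$ with $\Phi_D(f)\ne0$. Ergodicity and \eqref{eq:projection} with $f'=f$ give
\[
e^{R^\natural[f,f]}\prod_j\big(1+\kappa_{\tau_j}^\natural[f,f]/|w_j|^2\big)=1.
\]
Let $\langle\eta(p),\eta(q)\rangle$ be one of the kernels $R^\natural$, $\kappa_{\tau_j}^\natural$. All factors above are at least $1$, so $\int\eta\circ f\,d\nu=0$.

The $w_j$ are nonzero and $\sum|1-w_j|^2<\infty$, so $\inf_j|w_j|>0$. Therefore $\Phi_D(f)$ stays nonzero if we change $f$ to any $p\in zH$ on a sufficiently small cylinder around any point $x$. Subtracting the two integrals gives $\eta(p)=\eta(f(x))$. Integration over $x$ gives $\eta(p)=0$. Thus $R^\natural=0$ and all $\tau_j$ are ergodic.
\end{proof}

\section{Classification of indecomposable characters on $G$}\label{sect:class}

\subsection{Traces not supported by $F$.}

\begin{Prop}\label{prop:I}
An extreme trace $\chi$ on $G$ that is not supported by $F$ has the form $\omega\,\phi_{\tau_1}\cdots\phi_{\tau_r}$. Here $\omega\colon G\to\T$ is a homomorphism, and the $\tau_j$ are extreme traces on $\Gamma$.
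\end{Prop}

\begin{proof}
Let $\pi$ be the GNS representation of $\chi$, and let $\tr$ be the trace of the finite factor $\mathcal M=\pi(G)''$. By Proposition \ref{prop:sym} and Choquet's theorem, $\chi|_{\Sn}$ is a convex combination of the characters $\chi_\nat^r$ and $\sgn_\infty\chi_\nat^r$. Let $c_r$ be the total weight of the exponent $r\le\infty$.

For a clopen set $U$, let $G_U$ consist of the elements $fs$ with $f$ and $s$ trivial outside $U$. Put $\mathfrak A_U=\{s\in\Sn\cap G_U:\sgn_\infty s=1\}$. Let $P_U\in\mathcal M$ be the projection onto the vectors fixed by $\pi(\mathfrak A_U)$.

\medskip\noindent
\textbf{Step 1.} \emph{We have $P_UP_V=P_{U\cup V}$ and $\pi(fs)P_U\pi(fs)^{-1}=P_{sU}$.}

\smallskip
Let $U\ne\varnothing$. The projection $P_U$ is the strong limit of the averages over the alternating groups of the level $N$ cylinders in $U$. With probability tending to one, a random element of such a group fixes $o(N)$ of these cylinders. Hence
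\begin{equation}\label{eq:trP}
\tr P_U=\sum_{r<\infty}c_r(1-\nu(U))^r .
\end{equation}
For disjoint $U$ and $V$, the projections commute and $P_UP_V\ge P_{U\cup V}$. The same computation shows that both sides have equal traces, so they are equal. The general case follows by splitting $U\cup V$ into disjoint parts.

Splitting $U$ into cylinders on which $f$ is constant, we see that $P_U$ commutes with $\pi(f)$. The formula for $\pi(s)$ is clear.

\medskip\noindent
\textbf{Step 2.} \emph{There is $r<\infty$ with $c_r=1$.}

\smallskip
For a set $I$ of cylinders of level $N$, put $e_I=\prod_{x\in I}(1-P_x)\prod_{x\notin I}P_x$. These projections sum to $1$. Choose $r$ with law $(c_r)$, and then choose $r$ independent random points of $X$. By \eqref{eq:trP} and inclusion--exclusion, $\tr e_I$ is the probability that $I$ is the set of occupied cylinders.

For fixed $n$, the projection $\sum_{|I|\le n}e_I$ commutes with $\pi(G_N)$ and decreases with $N$. Its limit is central and has trace $c_0+\dots+c_n$. Since $\mathcal M$ is a factor, $c_r=1$ for one $r\le\infty$.

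Suppose that $r=\infty$, so that $\chi|_{\Sn}$ is regular. For $s\ne1$, Lemma \ref{lem:icc}(a) gives infinitely many orthonormal vectors $\pi(fasa^{-1})\xi$, each having inner product $\chi(fs)$ with $\xi$. By Bessel's inequality $\chi(fs)=0$. Then $\chi$ is supported by $F$, contrary to the assumption.

\medskip\noindent
\textbf{Step 3.} \emph{There is a homomorphism $\omega\colon G\to\T$ such that $\pi(g)P_U=\omega(g)P_U$ for all $U$ and all $g\in G_U$.}

\smallskip
Define a homomorphism $\ab\colon G\to(\Gamma^{\ab}\otimes\D)\times\sgn_\infty(\Sn)$ by
\[
\ab(fs)=\Big(\sum_h[h]\otimes\nu\{f=h\},\ \sgn_\infty s\Big).
\]
For $U\ne\varnothing$, its restriction to $G_U$ is surjective. We claim that the kernel of this restriction is the normal closure of $\mathfrak A_U$ in $G_U$. Modulo this normal closure, $\gamma_x$ does not depend on the cylinder $x\subset U$ of a given large level $N$. So these classes commute, and they define homomorphisms on $\Gamma^\ab$. These are compatible as $N$ grows and give a homomorphism on $\Gamma^\ab\otimes\D$. It recovers the class of $f$ from $\ab(f)$, which proves the claim.

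Thus, for $U\ne\varnothing$, we may put $w_U(a)=\pi(g)P_U$ with any $g\in G_U$ such that $\ab(g)=a$. By Step 1,
\[
w_U(a)P_V=w_{U\cup V}(a)=w_V(a)P_U .
\]
Along a sequence of cylinders $U$ shrinking to a point, $P_U$ increases to $1$ by \eqref{eq:trP}. Hence $w_U(a)$ converges strongly to a unitary $w(a)\in\mathcal M$, which is multiplicative in $a$. It is the unique operator with $w(a)P_V=w_V(a)$ for all $V\ne\varnothing$.

Conjugation by $\pi(fs)$ sends $P_V$ to $P_{sV}$ and $w_V(a)$ to $w_{sV}(a)$. So $w(a)$ is central, and hence scalar. Put $\omega=w\circ\ab$.

\medskip\noindent
\textbf{Step 4.} \emph{The final formula.}

\smallskip
Replace $\pi$ by $\bar\omega\pi$; this does not change the projections $P_U$. Fix $g=fs$ and let $N$ be large. Then $\chi(g)=\sum_I\tr(\pi(g)e_I)$, and only the terms with $sI=I$ and $|I|\le r$ can be nonzero.

Among these, the sets with $|I|<r$ or with a cylinder moved by $s$ have total weight $O(1/N)$. Indeed, each of them forces two random points into one cylinder, or into cylinders $x$ and $sx$.

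Each remaining set consists of $r$ cylinders $x_1,\dots,x_r$ fixed by $s$. If $U$ is the complement of their union, then $e_I\le P_U$. By Step 3, the corresponding term equals $r!N^{-r}T_N(f(x_1),\dots,f(x_r))$, where
\[
T_N(\gamma_1,\dots,\gamma_r)=\frac{N^r}{r!}\tr\Big(e_I\prod_i\pi\big((\gamma_i)_{x_i}\big)\Big).
\]
This is a trace on $\Gamma^r$, and it does not depend on the choice of distinct $x_1,\dots,x_r$. For a cluster point $T$ of the $T_N$ we obtain
\[
\chi(fs)=\int_{(\Fix s)^r}T(f(x_1),\dots,f(x_r))\,d\nu^r .
\]

The right-hand side is continuous and affine in $T$. It sends each extreme trace $\tau_1\otimes\dots\otimes\tau_r$ to $\prod_j\phi_{\tau_j}$, so it sends every trace on $\Gamma^r$ to a trace on $G$. The preimage of $\chi$ is therefore a nonempty closed face, and it contains an extreme point.
\end{proof}

\subsection{Traces supported by $F$.}
Let $\lambda$ be an integral semigroup with support $H$. Denote by $\mathcal C_\lambda$ the set of extreme traces on $G$ that equal $\Phi_\lambda$ on $F(H)$ and vanish outside $Z_HF(H)$.

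By Proposition \ref{prop:erg}(a) and Lemmas \ref{lem:thoma} and \ref{lem:icc}(b), the set $\mathcal C_\lambda$ is nonempty and is a single orbit under multiplication by homomorphisms $Z_H/H\to\T$. The elements $z$ such that $\chi\not\equiv0$ on $zF(H)$ form a subgroup $W_\lambda\subset Z_H$, the same for all $\chi\in\mathcal C_\lambda$. By Lemma \ref{lem:recover}, the sets $\mathcal C_\lambda$ are pairwise disjoint.

\begin{Lm}\label{lem:II}
Every extreme trace $\chi$ supported by $F$ lies in some $\mathcal C_\lambda$. Every integral semigroup $\lambda$ extends to an integral semigroup with support $W_\lambda$.
\end{Lm}

\begin{proof}
The restriction $\chi|_F$ is ergodic. Take $H,W,D,\Theta$ from Proposition \ref{prop:limit}. By Lemma \ref{lem:thoma}(c), we may shrink $W$ and restrict $D$ so that $\chi\not\equiv0$ on every coset $zF(H)$, $z\in W$. The function $\Phi_D=\ol\Theta\chi$ is ergodic on $WF(H)$, so $D$ is integral by Proposition \ref{prop:erg}(b).

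Let $\lambda$ be the restriction of its semigroup to $H$. Then $\chi\in\mathcal C_\lambda$ and $W=W_\lambda$. Every integral $\lambda$ arises in this way, because the sets $\mathcal C_\lambda$ are nonempty and disjoint.
\end{proof}

\begin{Lm}\label{lem:Z}
We have $W_\lambda=Z_\lambda$.
\end{Lm}

\begin{proof}
For a trace $\rho$ on $\Gamma$ and conjugate elements $p,q$, inequality \eqref{eq:CS} gives
\begin{equation}\label{eq:conj}
|1-\rho(q^{-1}p)|\le2(1-|\rho(p)|^2).
\end{equation}
Let $z\in W_\lambda$, and let $\tilde\lambda$ be the extension constructed in Lemma \ref{lem:II}. Applying \eqref{eq:conj} to $\tilde\lambda_t$ gives (Z1). Condition (Z2) holds because $\Phi_{\tilde\lambda}\not\equiv0$ on $zF(H)$.

Conversely, let $z\in Z_\lambda$, and let $\mathcal O$ be its conjugacy class. By (Z1), $z\in Z_H$. For small $t$, the principal logarithm of $\lambda_t(q^{-1}p)$ is additive in $t$ and uniformly bounded for $p,q\in\mathcal O$. Hence $\lambda_t(q^{-1}p)=e^{t\Psi(p,q)}$ with $\Psi$ bounded.

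By \eqref{eq:bound}, $K(h,h)$ is bounded on the elements $h=q^{-1}p$. The homomorphism $\gamma\mapsto b([z,\gamma])$ is then bounded, so $b(q^{-1}p)=0$. Choose extreme traces $\hat\tau_j$ on $\Gamma$ that extend the $\tau_j$. Averaging \eqref{eq:bound} by means of \eqref{eq:mult}, we get $\sum_j(1-|\hat\tau_j(z)|^2)<\infty$. Thus the set $J_0=\{j:\hat\tau_j(z)=0\}$ is finite. By \eqref{eq:conj}, the kernel
\[
\psi(p,q)=\Psi(p,q)+\sum_{j\in J}\big(1-\tau_j(q^{-1}p)\big)
\]
is bounded on $\mathcal O$. By \eqref{eq:reduced}, $e^{t\psi}\succeq0$ for $t\in\D_+$, hence for all $t>0$.

The semigroup $\mu_t=\lambda_t\exp t\sum_{j\in J_0}(1-\tau_j)$ is integral, with the family $(\tau_j)_{j\notin J_0}$. For $u,v$ in the conjugacy class of $z$ in $G$ and any $n\ge1$,
\[
\Phi_\mu(v^{-1}u)=\Xi_n(u,v)^n\prod_{j\notin J_0}\phi_{\hat\tau_j}(v^{-1}u),\qquad \Xi_n(u,v)=\exp\frac1n\int\psi(u(x),v(x))\,d\nu .
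\]
Choose $n$ with $\re\Xi_n\ge\frac12$. On a single orbit the central part of a kernel is constant, so \eqref{eq:average} gives $\Xi_n\succeq\Xi_n^\natural\succeq\frac12$. Also $\phi_{\hat\tau_j}(v^{-1}u)\succeq|\hat\tau_j(z)|^2$. By Schur's theorem, the kernel $\Phi_\mu(v^{-1}u)$ dominates a positive constant. Its central part is $|\chi'(z)|^2$ for $\chi'\in\mathcal C_\mu$, so $\chi'(z)\ne0$.

By Corollary \ref{cor:product}, $\chi=\chi'\prod_{j\in J_0}\phi_{\hat\tau_j}$ lies in $\mathcal C_\lambda$. By (Z2) and Lemma \ref{lem:thoma}(c), there are $h_j\in H$ with $\hat\tau_j(zh_j)\ne0$. Let $f$ equal $h_j$ on disjoint clopen sets of measures $t_j$, $j\in J_0$, and $e$ elsewhere.

As all $t_j\to0$, we have $|\chi'(f)|\to1$, and hence $|\chi'(zf)|\to|\chi'(z)|$ by \eqref{eq:CS}. For $j\in J_0$, the number $\phi_{\hat\tau_j}(zf)=\sum_kt_k\hat\tau_j(zh_k)$ is a nonzero linear form in $(t_k)$. So $\chi(zf)\ne0$ for suitable small $t_k\in\D_+$, and $z\in W_\lambda$.
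\end{proof}

\subsection{Proof of the classification.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about $Z_\lambda$ and the existence of $\tilde\lambda$ follow from Lemmas \ref{lem:II} and \ref{lem:Z}.

For any choice of $\tilde\lambda$, the function $\Phi_{\tilde\lambda}$ restricts to an ergodic extension of $\Phi_\lambda$ to $Z_\lambda F(H)$. By Lemma \ref{lem:thoma}(c), the set $\mathcal C_\lambda$ consists of the functions $\chi_{\lambda,\theta}$. They are distinct because $Z_\lambda=W_\lambda$. Together with Lemmas \ref{lem:II} and \ref{lem:recover}, this shows that (II) lists each indecomposable character supported by $F$ exactly once.

By Proposition \ref{prop:I} and Corollary \ref{cor:product}, the other extreme traces are exactly the products $\chi=\omega\prod_{j\le l}\phi_{\tau_j}$. Here $\omega|_F=\Lambda_\alpha$, where $\alpha_t(\gamma)=\omega(\gamma_{U_N})^{tN}$ for large $N$. For a cylinder $U$ of measure $t$,
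\[
\chi(\gamma_U)=\alpha_t(\gamma)\prod_j\big(1-t+t\tau_j(\gamma)\big).
\]
If $\chi$ is continuous, the modulus of each factor tends to $1$ as $\gamma\to e$. Hence all $\tau_j$ are continuous, and then so is $\omega$. The converse is clear.

Finally, $\chi|_F=\Phi_\lambda$ for the integral semigroup $\lambda_t=\alpha_t\exp t\sum_j(\tau_j-1)$. By Lemmas \ref{lem:recover} and \ref{lem:unique}, $\chi$ determines $\alpha$ and the nontrivial $\tau_j$. Its restriction $\omega\chi_\nat^l$ to $\Sn$ determines $l$. It also determines $\omega|_{\Sn}$, since the elements with fixed points generate $\Sn$.
\end{proof}

\section{An application: compact groups}\label{sect:compact}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $H$ and $\alpha$ be as in the definition of $\omega_{H,\alpha,\zeta}$. Extended by zero, $\alpha$ is a continuous integral semigroup with $K=0$. In the GNS representation of $\chi\in\mathcal C_\alpha$, each $f\in F(H)$ acts by the scalar $\Lambda_\alpha(f)$. For $z\in Z_H$, conjugation by $\pi(\gamma_U)$ multiplies $\pi(z)$ by $\alpha_{\nu(U)}([z,\gamma])$.

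So $\chi$ vanishes on $zF(H)$ if $z\notin Z_\alpha$. If $z\in Z_\alpha$, then $\pi(z)$ is central and hence scalar. Thus the orbit $\mathcal C_\alpha$ consists exactly of the functions $\omega_{H,\alpha,\zeta}$. By Corollary \ref{cor:product}, all the products in the theorem are indecomposable characters.

It remains to show that every character of series (II) is such a product. Let $\lambda$ be a continuous integral semigroup. Its support $H$ is open and compact, and $K(h,h)=-2\log|\lambda_1(h)|$ is continuous on $H$. By \eqref{eq:bound}, the homomorphism $b$ is bounded, hence zero, and every $\tau_j$ is continuous.

The extension of $\tau_j$ by zero is a countable convex combination of normalized irreducible characters of $\Gamma$. By ergodicity, $\tau_j$ is the restriction of one of them, say $\hat\tau_j$. In the corresponding representation the $H$-fixed vectors form a proper invariant subspace, which must be zero. So $\int_H\tau_j\,dh=0$. Integrating \eqref{eq:bound} over $H$, we see that $J$ is finite.

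The semigroup $\alpha_t=\lambda_t\exp t\sum_j(1-\tau_j)$ has kernel $R(g,h)=\langle\eta(g),\eta(h)\rangle$. Taking moduli in \eqref{eq:K} gives
\[
\|\eta(g)-\eta(h)\|^2=\|\eta(h^{-1}g)\|^2 .
\]
In particular, $\eta$ is continuous. The vector $\int_H\eta\,dh$ is fixed by $\Gamma$, so it is zero because $R^\natural=0$. Integrating the identity over $g$ and $h$ gives $2\int_H\|\eta\|^2=\int_H\|\eta\|^2$. Hence $R=0$, and each $\alpha_t$ is a continuous invariant homomorphism $H\to\T$.

Now $\Phi_\lambda=\Lambda_\alpha\prod_j\phi_{\tau_j}$. By Corollary \ref{cor:product}, $\mathcal C_\alpha\cdot\prod_j\phi_{\hat\tau_j}\subset\mathcal C_\lambda$. Both sets are orbits of the same group, so they coincide.
\end{proof}

The following corollary, together with series (I), answers the question of \cite[Section 9]{NN2}.

\begin{Co}\label{cor:abelian}
Let $\Gamma$ be compact and abelian. The indecomposable characters of $G$ supported by $F$ correspond bijectively to the following collections:
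\begin{itemize}
\item a finite subgroup $C\subset\widehat\Gamma$;
\item a homomorphism $\alpha\colon\D\to\widehat\Gamma/C$;
\item a finite multiset $\{\tau_1,\dots,\tau_l\}$ of nontrivial elements of $\widehat\Gamma/C$;
\item a lift $\zeta\in\widehat\Gamma$ of $\alpha_1\tau_1\cdots\tau_l$.
\end{itemize}
With $H=C^\perp$, the corresponding character vanishes outside $\Gamma F(H)$, and
\[
\chi(zf)=\zeta(z)\,\Lambda_\alpha(f)\prod_{j=1}^l\int_X\tau_j(f(x))\,d\nu(x),\qquad z\in\Gamma,\ f\in F(H).
\]
\end{Co}

\begin{proof}
The open subgroups of $\Gamma$ are the annihilators of the finite subgroups $C\subset\widehat\Gamma$. We have $\widehat H=\widehat\Gamma/C$ and $Z_\alpha=\Gamma$, so the formula follows from the preceding proof. By Lemmas \ref{lem:recover} and \ref{lem:unique}, $\chi$ determines $C$, $\alpha$ and the $\tau_j$. Finally, $\zeta=\chi|_\Gamma$.
\end{proof}

\end{document}
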